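\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\tcal}{\mathcal{T}}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Focal points and sup-norms: a short proof]
{A short proof of the Sogge--Zelditch theorem on focal points and sup-norms}
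\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sogge and Zelditch proved that, on a compact real analytic Riemannian manifold,
the sup-norm bounds for eigenfunctions and shrinking spectral bands improve to
$o(\la^{\frac{n-1}2})$ exactly when every self-focal point is dissipative. We give
a short proof of both implications. It rests on Green's formula, Egorov's theorem
and defect measures. It needs no parametrix for the wave group, no Maslov index
and no ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M,g)$ is a compact Riemannian manifold without boundary, of dimension
$n\ge2$. We write $P=\sqrt{-\Delta}$, we denote by $\chi_I$ the spectral projection
of $P$ for a set $I\subset\R$, and by $\Phi_t$ the Hamilton flow of
$p(x,\xi)=|\xi|_g$ on $T^*M\setminus0$. A norm without a subscript is an $L^2$ norm.

By \cite{H68}, the $L^2\to L^\infty$ norm of $\chi_{[\la,\la+1]}$ is
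$O(\la^{\frac{n-1}2})$. The problem is to decide when the normalized eigenfunctions,
$Pe_\la=\la e_\la$, obey the better bound
\begin{equation}\label{eig}
\|e_\la\|_{L^\infty(M)}=o(\la^{\frac{n-1}2}),
\end{equation}
and when
\begin{equation}\label{band}
\|\chi_{[\la,\la+o(1)]}\|_{L^2(M)\to L^\infty(M)}=o(\la^{\frac{n-1}2}).
\end{equation}
The meaning of \eqref{band} is that to each $\e>0$ there correspond $\delta>0$ and
$\Lambda<\infty$ with
$\|\chi_{[\la,\la+\delta]}\|_{L^2\to L^\infty}\le\e\la^{\frac{n-1}2}$ for all
$\la\ge\Lambda$. Since $\chi_{[\la,\la+\delta]}e_\la=e_\la$, \eqref{band} implies
\eqref{eig}.

The answer involves geodesic loops. Let $\mu_x$ be surface measure on $S^*_xM$ and put
$$\lcal_x=\{\xi\in S_x^*M:\ \Phi_t(x,\xi)\in S_x^*M\ \text{for some }t>0\}.$$
Both bounds were obtained in \cite{SZ1} when all the sets $\lcal_x$ are null, and
in \cite{STZ} when only the sets of recurrent directions are null. A point $x$ is
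\emph{self-focal} if $\Phi_\ell(S^*_xM)\subset S_x^*M$ for some $\ell>0$. For analytic
metrics this is equivalent to $\mu_x(\lcal_x)>0$, and to $\lcal_x=S^*_xM$, by
Lemma~\ref{loops} below. We take $\ell$ minimal and write
$\Phi_\ell(x,\xi)=(x,\eta(\xi))$. The \emph{first return map} $\eta$ embeds the sphere
$S_x^*M$ in itself, so it is a diffeomorphism. If $\eta^*d\mu_x=J\,d\mu_x$, the
Perron--Frobenius operator of Safarov \cite{Sa},
\begin{equation}\label{U}
U_xf=\sqrt J\,(f\circ\eta),
\end{equation}
is unitary on $L^2(S^*_xM,d\mu_x)$.

\begin{definition}
The self-focal point $x$ is \emph{dissipative} if $f=0$ is the only solution of
$U_xf=f$ in $L^2(S_x^*M)$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{SZ2}.

\begin{theorem}[Sogge--Zelditch]\label{main}
Suppose that $(M,g)$ is real analytic. The bounds \eqref{eig} and \eqref{band} both
hold if and only if all self-focal points of $M$ are dissipative.
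\end{theorem}

\begin{rem}
Here, as in \cite{SZ2}, the ``only if'' part is proved by showing that \eqref{band}
fails at a non-dissipative point. Neither proof produces exact eigenfunctions
violating \eqref{eig}.
\end{rem}

\subsection{Earlier proofs}

The proof in \cite{SZ2} represents $e^{itP}$ as a Fourier integral operator for long
times and uses its symbol, Maslov factors included \cite{DG,Sa}. It then applies
stationary phase with parameters and von Neumann's ergodic theorem. Non-focal points
and loops shorter than $\ell$ are treated separately, with a microlocal Weyl law.

Galkowski \cite{Ga}, building on work with Toth \cite{GT}, found another proof of the
``if'' part, valid for smooth metrics. He bounds a quasi-mode on tubes around
geodesics in terms of its defect measure, and he obtains an invariant density from
the absolutely continuous part of that measure. Our \S2 follows this strategy. The
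idea of pairing with a spherical wave is also taken from \cite[\S3]{GT} and
\cite[\S4]{Ga}. We shorten the argument by deriving the pairing from Green's formula,
and by replacing the tubes and covering arguments with the single inequality
\eqref{key}. That inequality expresses the known principle, which we associate with
G\'erard, that sequences with mutually singular defect measures are asymptotically
orthogonal.

For the ``only if'' part, \cite{STZ} and \cite{Ga} construct quasi-modes when $\eta$
is the identity on an open set or everywhere. For a general $\eta$ we know of no proof
other than the one in \cite{SZ2}. The argument of \S3 is different, and it is the main
new point of this note.

\subsection{Outline of the proof of Theorem~\ref{main}}

We prove the following two statements.

\begin{proposition}\label{upper}
Let $(M,g)$ be real analytic and let $\la_k\to\infty$. Suppose that there are functions
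$u_k=\chi_{[0,2\la_k]}u_k$ and a constant $c>0$ with
\begin{equation}\label{seq}
\|u_k\|=1,\qquad \|(P-\la_k)u_k\|\to0,\qquad
\|u_k\|_{L^\infty}\ge c\la_k^{\frac{n-1}2}.
\end{equation}
Then $M$ has a self-focal point which is not dissipative.
\end{proposition}

\begin{proposition}\label{lower}
Let $(M,g)$ be smooth, with a self-focal point which is not dissipative. Then there is
an $\e_0>0$ such that, for every $\delta>0$,
\begin{equation}\label{omega}
\limsup_{\la\to\infty}\ \la^{-\frac{n-1}2}
\|\chi_{[\la,\la+\delta]}\|_{L^2\to L^\infty}\ge\e_0 .
\end{equation}
\end{proposition}

These imply the theorem. If \eqref{band} fails, then for some $c>0$ and every $k$ there
are $\la_k\ge k$ and a unit vector $u_k$ in the range of $\chi_{[\la_k,\la_k+1/k]}$ with
$\|u_k\|_{L^\infty}\ge c\la_k^{\frac{n-1}2}$. Proposition~\ref{upper} then gives a
non-dissipative self-focal point. Conversely, \eqref{omega} contradicts \eqref{band}.

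The idea behind Proposition~\ref{lower} is to look at the single operator
$e^{-i\ell P}$ on a ball of radius comparable to the wavelength $h$ around the focal
point. After rescaling and composing with $U_x$, it commutes in the limit with position
and momentum, so it is a scalar. An invariant function of $U_x$ therefore gives an
approximate eigenvector of $e^{-i\ell P}$. Such a vector has its spectrum near an
arithmetic progression, and since it is concentrated in a ball of radius $O(h)$, one of
the spectral bands along the progression must have a large $L^1\to L^2$ norm.

\subsection{Standard facts}

Let $\Psi^m$ be the classical pseudodifferential operators of order $m$ on $M$. The
principal symbols of $A$ and $B$ are written $a$ and $b$, and $H_a$ is the Hamilton
field of $a$. Besides the symbol calculus \cite[Ch.~XVIII]{H3} we use three facts.

\begin{enumerate}
\item[(A)] (Egorov's theorem \cite[Ch.~VIII, \S1]{T}.) If $A\in\Psi^m$, then
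$e^{itP}Ae^{-itP}$ is a smooth family in $\Psi^m$ with principal symbol $a\circ\Phi_t$.
\item[(B)] (\cite[Ch.~VIII, \S7]{T}.) If $B\in\Psi^0$, $\varphi$ is real and
$|d\varphi|_g=1$ on $\supp q$, then
$B(e^{i\la\varphi}q)=b(z,d\varphi)e^{i\la\varphi}q+O(\la^{-1})$ in $L^2$, uniformly for
$\varphi$ and $q$ in bounded subsets of $C^\infty$.
\item[(C)] (Defect measures \cite{Ge}.) If $\|u_k\|=1$ and $u_k\to0$ weakly, there is a
probability measure $\nu$ on $S^*M$ such that, along a subsequence,
$\langle Bu_k,u_k\rangle\to\int b\,d\nu$ for all $B\in\Psi^0$.
\end{enumerate}

\subsection{Organization}

Proposition~\ref{upper} is proved in \S2 and Proposition~\ref{lower} in \S3. The two
sections are independent, and analyticity enters only in Lemma~\ref{loops}. In \S4 we
record the consequence for quasi-modes.

\section{The $o(\la^{\frac{n-1}2})$ bounds}

\subsection{A mean value formula}

We first express the value of a quasi-mode at a point as its inner product with a
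spherical wave. The lemma is a substitute for \cite[Lemma 5.1.3]{So}, and its proof uses
only the first term of Hadamard's parametrix for $\Delta+\la^2$. Fix $r_0\in(0,1)$ with
$2r_0$ less than the injectivity radius, and let $d$ be the Riemannian distance.

\begin{lemma}\label{mean}
There is a $q\in C^\infty(M\times M)$, supported where $r_0\le d(y,z)\le2r_0$, such that
$$\Bigl|\la^{-\frac{n-1}2}u(y)-\bigl\langle u,\,e^{i\la d(y,\cdot)}q(y,\cdot)
\bigr\rangle\Bigr|\le C\bigl(\|(P-\la)u\|+\la^{-1}\bigr)$$
whenever $y\in M$, $\la\ge1/r_0$, $\|u\|=1$ and $u=\chi_{[0,2\la]}u$.
\end{lemma}

\begin{proof}
Let $E(r)=c_nr^{1-n/2}H^{(2)}_{n/2-1}(r)$ be the Hankel fundamental solution of
$\Delta+1$ in $\Rn$. It is locally integrable in $\Rn$, and for a constant $\alpha$,
$$E(r)=O(r^{-\frac{n-1}2}),\qquad
E'(r)=r^{-\frac{n-1}2}e^{-ir}\bigl(\alpha+O(r^{-1})\bigr),\qquad r\ge1 .$$
Put $r=d(y,\cdot)$ and $E_\la=\la^{n-2}E(\la r)$. These bounds and scaling give
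\begin{equation}\label{Enorm}
\|E_\la\|_{L^1(r\le1/\la)}\le C\la^{-2},\qquad
\|E_\la\|_{L^2(1/\la\le r\le2r_0)}\le C\la^{\frac{n-3}2}.
\end{equation}
In polar coordinates at $y$ write $dV=\Theta\,r^{n-1}dr\,d\omega$. Then $\Theta$ is
smooth, $\Theta=1$ at $y$, and on radial functions
$\Delta=\partial_r^2+(\frac{n-1}r+\partial_r\log\Theta)\partial_r$. Choose a smooth
$\beta$ equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$, and let
$\psi=\beta(r)\Theta^{-1/2}$. Since
$2\partial_r\psi+\psi\,\partial_r\log\Theta=2\beta'\Theta^{-1/2}$, we have
$$(\Delta+\la^2)(\psi E_\la)=\delta_y+2\beta'\Theta^{-1/2}\partial_rE_\la
+E_\la\Delta\psi ,$$
where $\delta_y$ is the flux through small spheres about $y$, as in $\Rn$.
Testing against $u$ gives
\begin{equation}\label{green}
u(y)=-\int2\beta'\Theta^{-1/2}(\partial_rE_\la)\,u\,dV+\int E_\la F\,dV,\qquad
F=\psi(\Delta+\la^2)u-u\Delta\psi .
\end{equation}
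On the support of $\beta'$,
$\partial_rE_\la=\la^{\frac{n-1}2}r^{-\frac{n-1}2}e^{-i\la r}(\alpha+O(\la^{-1}))$.
So if $\bar q=-2\alpha\beta'\Theta^{-1/2}r^{-\frac{n-1}2}$, the first term in
\eqref{green} is $\la^{\frac{n-1}2}(\langle u,e^{i\la r}q\rangle+O(\la^{-1}))$.

For the second term let $\delta=\|(P-\la)u\|$, so that
$\|(\Delta+\la^2)u\|\le3\la\delta$. By the Sobolev inequality
$\|w\|_{L^\infty}^2\le C\|w\|\,\|w\|_{H^n}$, functions with spectrum in $[0,2\la]$
satisfy $\|w\|_{L^\infty}\le C\la^{n/2}\|w\|$. Hence
$$\|F\|\le C(1+\la\delta),\qquad \|F\|_{L^\infty}\le C\la^{n/2}(1+\la\delta).$$
By \eqref{Enorm}, the second term is at most
$C(\la^{\frac n2-2}+\la^{\frac{n-3}2})(1+\la\delta)\le
C\la^{\frac{n-1}2}(\la^{-1}+\delta)$.
\end{proof}

\subsection{Loops on analytic manifolds}

The next fact is from \cite{SZ1}. We include a proof.

\begin{lemma}\label{loops}
If $(M,g)$ is real analytic and $\mu_x(\lcal_x)>0$, then $x$ is self-focal.
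\end{lemma}

\begin{proof}
Identify $S^*_xM$ with the unit sphere of $T_xM$, and consider the analytic map
$G(t,\xi)=\exp_x(t\xi)$, $t>0$. Since $\partial_tG\ne0$, the implicit function theorem,
applied to one coordinate of $G$, shows that $G^{-1}(x)$ is locally contained in the
graph of an analytic function $t=\tau(\xi)$ over a small ball $O\subset S^*_xM$.
Countably many such graphs cover $G^{-1}(x)$. For one of them, therefore,
$G(\tau(\xi),\xi)=x$ on a subset of $O$ of positive measure, and hence on all of $O$.
Differentiation gives $\partial_tG\,d\tau+d_\xi G=0$. By Gauss's lemma the range of
$d_\xi G$ is orthogonal to $\partial_tG$, so $\tau$ is a constant $t_0$. Thus
$G(t_0,\cdot)=x$ on $O$, and by analyticity on the whole connected sphere.
\end{proof}

\subsection{Proof of Proposition~\ref{upper}}

Choose $y_k$ with $|u_k(y_k)|\ge c\la_k^{\frac{n-1}2}$. By \eqref{seq}, $u_k\to0$ weakly.
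After passing to a subsequence, $y_k\to x$ and $u_k$ has a defect measure $\nu$ as in
(C). Since
$$\|e^{-itP}u_k-e^{-it\la_k}u_k\|\le|t|\,\|(P-\la_k)u_k\|\to0,$$
(A) shows that $\nu$ is invariant under $\Phi_t$.

Let $v_k=e^{i\la_kd(y_k,\cdot)}q(y_k,\cdot)$. By Lemma~\ref{mean}, for any $B\in\Psi^0$,
$$c+o(1)\le|\langle u_k,v_k\rangle|\le\|B^*u_k\|\,\|v_k\|+\|(I-B)v_k\| .$$
Let $m$ be the image on $S^*M$ of the measure $|q(x,z)|^2dV(z)$ under
$z\mapsto(z,d_zd(x,z))$. Letting $k\to\infty$ and using (C) and (B), we obtain
\begin{equation}\label{key}
c\le C\,\|b\|_{L^2(\nu)}+\|1-b\|_{L^2(m)},\qquad C=\|q(x,\cdot)\|,
\end{equation}
for all $b\in C^\infty(S^*M)$. Smooth functions are dense in $L^2(\nu+m)$, so
\eqref{key} holds for all bounded Borel functions $b$.

For a Borel set $Y\subset S_x^*M$ put
$$\tcal(Y)=\{\Phi_t(x,\xi):\ r_0\le t\le2r_0,\ \xi\in Y\},\qquad
\sigma(Y)=\nu(\tcal(Y)).$$
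The map $(t,\xi)\mapsto\Phi_t(x,\xi)$ is injective on $[r_0,2r_0]\times S^*_xM$, so
$\sigma$ is a finite Borel measure. At $z=\exp_x(t\xi)$ with $r_0\le t\le 2r_0$ we have
$(z,d_zd(x,z))=\Phi_t(x,\xi)$. Hence $m$ is carried by $\tcal(Y)$ whenever $Y$ has full
$\mu_x$-measure. Taking for $b$ the indicator function of $\tcal(Y)$ in \eqref{key}, we
conclude that
\begin{equation}\label{full}
\sigma(Y)>0\quad\text{for every $Y$ of full $\mu_x$-measure.}
\end{equation}

Let $N=S^*_xM\setminus\lcal_x$. Geodesics with initial direction in $N$ never return to
$x$, so the sets $\Phi_{2jr_0}(\tcal(N))$, $j\in\Z$, are pairwise disjoint. Each has
$\nu$-measure $\sigma(N)$, and therefore $\sigma(N)=0$. By \eqref{full},
$\mu_x(\lcal_x)>0$, and by Lemma~\ref{loops}, $x$ is self-focal.

Now $\Phi_\ell(\tcal(Y))=\tcal(\eta(Y))$, so $\sigma$ is $\eta$-invariant. Let
$\rho\,d\mu_x$ be its absolutely continuous part, which is nonzero by \eqref{full}. The
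diffeomorphism $\eta$ preserves the class of null sets, so by the uniqueness of the
Lebesgue decomposition $\rho\,d\mu_x$ is invariant too. This means that
$(\rho\circ\eta)J=\rho$. Thus $\sqrt\rho$ is a nonzero element of $L^2(S^*_xM)$ fixed by
$U_x$. \qed

\section{The $\Omega(\la^{\frac{n-1}2})$ bounds at non-dissipative points}

In this section $g$ is smooth and $x$ is self-focal. We use coordinates $z$ centered at
$x$ in which $g_{jk}(0)=\delta_{jk}$ and $dV=dz$. To get them, start from normal
coordinates and replace $z_1$ by $\int_0^{z_1}\sqrt{\det g}\,dz_1$.

The flow $\Phi_\ell$ maps the fibre $T_x^*M\setminus0=\Rn\setminus0$ to itself by
$\eta(r\omega)=r\eta(\omega)$, $|\omega|=1$, and the Jacobian of this map is $J(\omega)$.
So \eqref{U} also defines a unitary operator $U$ on $L^2(\Rn)$, which preserves
$\dcal=C_0^\infty(\Rn\setminus0)$. If $x$ is not dissipative, then $U$ has a nonzero
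invariant function: multiply an invariant function of $U_x$ by a radial element of
$\dcal$.

\subsection{Wave packets at the focal point}

In any coordinates with $dV=dz$, let $a+a_{m-1}+\cdots$ be the full symbol of
$A\in\Psi^m$. The subprincipal symbol
$$\sub A=a_{m-1}-\frac1{2i}\sum_j\partial_{z_j}\partial_{\xi_j}a$$
does not depend on the choice of these coordinates \cite[Theorem 18.1.33]{H3}. It
vanishes for multiplication operators and for $-\Delta=\sum D_jg^{jk}D_k$, and hence for
$P$, because $\sub P^2=2p\sub P$. We need the following known complement to (A); see
\cite{DS} for a general version:
\begin{equation}\label{sub}
\sub A=0\quad\Longrightarrow\quad\sub\bigl(e^{itP}Ae^{-itP}\bigr)=0 .
\end{equation}
Indeed, $a+\sub A$ is the Weyl symbol of $A$ up to order $m-2$, and the Weyl symbol of a
commutator is $1/i$ times the Poisson bracket up to terms two orders lower
\cite[\S18.5]{H3}. So for $A(t)=e^{itP}Ae^{-itP}$ the equation $A'(t)=i[P,A(t)]$ gives
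$\partial_t\sub A(t)=H_p\sub A(t)$, and \eqref{sub} follows.

Fix a smooth $\kappa$ supported in the chart, with $0\le\kappa\le1$ and $\kappa=1$ near
$x$. For $0<h<1$ let
$$\fcal_hu(\xi)=(2\pi h)^{-n/2}\int e^{-iz\cdot\xi/h}u(z)\,dz,\qquad
W_hf=\kappa\,\fcal_h^{-1}f .$$
The operator $\fcal_h$ is unitary on $L^2(\Rn)$. Hence $W_h:L^2(\Rn)\to L^2(M)$ is a
contraction, and $W_h^*u=\fcal_h(\kappa u)$. If $f\in\dcal$, then $\fcal_h^{-1}f$ is
$h^{-n/2}$ times a fixed Schwartz function of $z/h$, so
\begin{equation}\label{size}
\|W_hf\|\to\|f\|,\qquad\|W_hf\|_{L^1}\le Ch^{n/2},\qquad
\|PW_hf\|=\|\nabla W_hf\|\le Ch^{-1}.
\end{equation}
Here and below limits are taken as $h\to0$, remainders are measured in $L^2$, and
constants may depend on $f$.

For a vector field $X$ on $\Rn\setminus0$ let $L_Xf=Xf+\frac12(\dive X)f$. This is the
Lie derivative of the half-density $f|d\xi|^{1/2}$.

\begin{lemma}\label{packet}
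Let $f\in\dcal$ and $A\in\Psi^m$. Then
\begin{equation}\label{first}
h^mAW_hf=W_h\bigl(a(0,\cdot)f\bigr)+O(h).
\end{equation}
If $m=0$, $a(0,\cdot)=0$ and $\sub A=0$, then $H_a$ is tangent to the fibre over $x$, and
with $X$ the restriction of $-H_a$ to that fibre,
\begin{equation}\label{second}
AW_hf=ih\,W_hL_Xf+O(h^2).
\end{equation}
\end{lemma}

\begin{proof}
The function $\fcal_h^{-1}f$ and its derivatives are $O(h^\infty)$ away from $z=0$. Since
$0\notin\supp f$, smoothing operators send $W_hf$ to $O(h^\infty)$. So if $A(z,\xi)$ is
the full symbol of $A$ in our chart,
$$h^mAW_hf=\kappa(z)(2\pi h)^{-n/2}\int e^{iz\cdot\xi/h}\,h^mA(z,\xi/h)f(\xi)\,d\xi
+O(h^\infty).$$
For $\xi\in\supp f$, Taylor's formula gives
$$h^mA(z,\xi/h)=a(0,\xi)+z\cdot\partial_za(0,\xi)+ha_{m-1}(0,\xi)+O(|z|^2+h^2),$$
with the same bound for all $\xi$-derivatives of the remainder. By integration by parts
in $\xi$, the remainder contributes $O(h^{2-n/2}(1+|z|/h)^{-N})$ pointwise for every
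$N$, and so $O(h^2)$ in $L^2$. In the linear term, integration by parts replaces $z_j$
by $ih\partial_{\xi_j}$. Thus, with $X=\sum_j\partial_{z_j}a(0,\xi)\,\partial_{\xi_j}$,
$$h^mAW_hf=W_h\bigl(a(0,\cdot)f+ih\dive(fX)+ha_{m-1}(0,\cdot)f\bigr)+O(h^2).$$
This proves \eqref{first}. Under the additional hypotheses, $X=-H_a$ on the fibre and
$a_{m-1}(0,\cdot)=-\frac i2\dive X$, which gives \eqref{second}.
\end{proof}

\subsection{Refocusing}

The next lemma could be read off from the symbol of $e^{-i\ell P}$ in \cite{DG}, where
$\gamma$ appears as a Maslov factor. We do not need the value of $\gamma$, and this
allows a soft proof. Its last step is the commutation argument used for Fourier
inversion in \cite[Lemma 7.1.4]{H1}.

\begin{lemma}\label{refocus}
There are a sequence $h\to0$ and a constant $\gamma$ with $|\gamma|=1$ such that, along
this sequence,
$$\|e^{-i\ell P}W_hUf-\gamma W_hf\|\to0\quad\text{for all }f\in L^2(\Rn).$$
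\end{lemma}

\begin{proof}
Let $R_h=e^{-i\ell P}W_hU$, and consider the contractions
$T_hf=W_h^*R_hf=\fcal_h(\kappa R_hf)$ of $L^2(\Rn)$. Let $f\in\dcal$.

\smallskip
\emph{Step 1: $T_h$ almost commutes with $\xi_j$ and $\partial_{\xi_j}$.}
For $A\in\Psi^m$ we have $AR_hf=e^{-i\ell P}\tilde AW_hUf$, where
$\tilde A=e^{i\ell P}Ae^{-i\ell P}$. By (A), $\tilde a(0,\xi)=a(0,\eta(\xi))$, so
\eqref{first} gives
$$h^mAR_hf=R_h\bigl(a(0,\cdot)f\bigr)+O(h).$$
Taking $A=\kappa$ and $A=D_j\circ\kappa$, where $D_j=-i\partial_{z_j}$, we get
\begin{equation}\label{R1}
\kappa R_hf=R_hf+O(h),\qquad hD_j(\kappa R_hf)=R_h(\xi_jf)+O(h).
\end{equation}
Next take $A=\kappa z_j$. Then $\tilde a$ vanishes on the fibre, and $\sub\tilde A=0$ by
\eqref{sub}, so \eqref{second} applies to $\tilde A$. On the fibre
$-H_a=\partial_{\xi_j}$. Since $\Phi_\ell$ is symplectic, $X=-H_{\tilde a}$ is the
pull-back of $\partial_{\xi_j}$ by $\eta$. As $U$ is the pull-back of half-densities by
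$\eta$, it follows that $L_XU=U\partial_{\xi_j}$. Therefore
\begin{equation}\label{R2}
(ih)^{-1}z_j\kappa R_hf=R_h(\partial_{\xi_j}f)+O(h).
\end{equation}
By the first formula in \eqref{R1}, we may replace $R_h$ by $\kappa R_h$ on the right of
the second one and of \eqref{R2}. Both sides are then supported in the chart, and
applying $\fcal_h$ yields
\begin{equation}\label{comm}
\xi_jT_hf=T_h(\xi_jf)+O(h),\qquad
\partial_{\xi_j}T_hf=T_h(\partial_{\xi_j}f)+O(h).
\end{equation}
Also $\|T_hf\|=\|W_hUf\|+O(h)\to\|f\|$, by \eqref{R1} and \eqref{size}.

\smallskip
\emph{Step 2: passage to the limit.}
By \eqref{comm}, $T_hf$, $\xi_jT_hf$ and $\partial_{\xi_j}T_hf$ are bounded in
$L^2(\Rn)$, so $\{T_hf\}$ is precompact by Rellich's theorem. By a diagonal argument,
along some sequence $h\to0$ the contractions $T_h$ converge on a countable subset of
$\dcal$ which is dense in $L^2(\Rn)$, and hence strongly. The limit $T$ is an isometry,
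and
$$\xi_jTf=T(\xi_jf),\qquad\partial_{\xi_j}Tf=T(\partial_{\xi_j}f),\qquad f\in\dcal .$$

\smallskip
\emph{Step 3: $T$ is a scalar.}
For $f\in\dcal$ all derivatives of $Tf$ lie in $L^2$, so $Tf$ is smooth. If
$f(\zeta)=0$, Taylor's formula and a cutoff give $f=\sum_j(\xi_j-\zeta_j)f_j$ with
$f_j\in\dcal$, and so $Tf(\zeta)=0$. By linearity, there is a smooth function $\gamma$ on
$\Rn\setminus0$ such that $Tf=\gamma f$ there for all $f\in\dcal$. Commutation with
$\partial_{\xi_j}$ forces $d\gamma=0$. Since $n\ge2$, the set $\Rn\setminus0$ is
connected, so $\gamma$ is constant. As $T$ is an isometry, $|\gamma|=1$.

Finally, for every $f\in L^2(\Rn)$,
\[
\|R_hf-\gamma W_hf\|^2\le2\|f\|^2
-2\operatorname{Re}\bigl(\bar\gamma\langle T_hf,f\rangle\bigr)\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}

Take $f\in L^2(\Rn)$ with $Uf=f$ and $\|f\|=1$, and write $\gamma=e^{-i\ell\theta}$. Along
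the sequence of Lemma~\ref{refocus},
\begin{equation}\label{approx}
\|(e^{-i\ell P}-e^{-i\ell\theta})W_hf\|\to0 .
\end{equation}
Fix $f_1\in\dcal$ with $\|f_1\|=1$ and $\|f-f_1\|\le\frac12$, and put $w=W_hf_1$.

Let $\delta>0$, and let $\e$ be any number larger than the left side of \eqref{omega}.
Let $I_k$ be the closed interval of length $\delta$ centered at $\theta+2\pi k/\ell$, and
let $\Gamma=\bigcup_{k\in\Z}I_k$. Given $K\ge1$, we estimate three spectral pieces of
$w$. The constants $C$ do not depend on $\delta$, $\e$, $K$ or $h$.

First, $|e^{-i\ell\tau}-e^{-i\ell\theta}|$ is bounded away from zero for
$\tau\notin\Gamma$. So by \eqref{approx},
$$\|\chi_{\R\setminus\Gamma}\,w\|\le\|f-f_1\|+\|\chi_{\R\setminus\Gamma}W_hf\|
\le\tfrac12+o(1).$$
Second, by \eqref{size},
$$\|\chi_{(K/h,\infty)}w\|\le K^{-1}h\|Pw\|\le C/K .$$
Third, for small $h$ at most $CK/h$ of the $I_k$ meet $[0,K/h]$. Apart from a number of
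them which is bounded independently of $h$, these satisfy
$$\|\chi_{I_k}\|_{L^1\to L^2}=\|\chi_{I_k}\|_{L^2\to L^\infty}
\le\e\,(K/h)^{\frac{n-1}2},$$
and the exceptional ones have norms bounded independently of $h$. Since
$\|w\|_{L^1}^2\le Ch^n$, summing over $k$ gives
$$\|\chi_{\Gamma\cap[0,K/h]}\,w\|^2\le C\e^2K^n+o(1).$$

We add the three estimates and let $h\to0$. Since $\|w\|\to1$,
$$1\le\tfrac12+C/K+C\e K^{n/2}.$$
With $K=\max(1,4C)$ this bounds $\e$ below by a positive constant independent of
$\delta$, which proves \eqref{omega}. The proof of Theorem~\ref{main} is complete. \qed

\section{Quasi-modes}

The two propositions also give the quasi-mode form of the theorem, cf.\ \cite{SZ2}. We
consider sequences $\phi_k$, with $\la_k\to\infty$, such that
\begin{equation}\label{qm}
\|\phi_k\|=1,\quad\|(\Delta+\la_k^2)\phi_k\|=o(\la_k),\quad
\|\chi_{(2\la_k,\infty)}\phi_k\|_{L^\infty}=o(\la_k^{\frac{n-1}2}).
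\end{equation}

\begin{corollary}
Let $(M,g)$ be real analytic. Every sequence \eqref{qm} satisfies
$\|\phi_k\|_{L^\infty}=o(\la_k^{\frac{n-1}2})$ if and only if all self-focal points are
dissipative.
\end{corollary}

\begin{proof}
Let $u_k=\chi_{[0,2\la_k]}\phi_k$. By \eqref{qm}, $\|u_k\|\to1$ and
$\|(P-\la_k)u_k\|\le\la_k^{-1}\|(\Delta+\la_k^2)\phi_k\|\to0$. If the bound fails for
$\phi_k$, then Proposition~\ref{upper} applies to a subsequence of $u_k/\|u_k\|$.
Conversely, \eqref{omega} with $\delta=1/k$ gives unit vectors $\phi_k$ with spectrum in
$[\la_k,\la_k+1/k]$, $\la_k\ge k$, and
$\|\phi_k\|_{L^\infty}\ge\frac12\e_0\la_k^{\frac{n-1}2}$. These satisfy \eqref{qm}.
\end{proof}

\end{document}
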